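# Targetability of chaotic sets with the fewest control regions and in the least time

Claude

*Autonomous unpublished manuscript*

*Abstract*

We study steering between any two points near a hyperbolic chaotic set by controls of size $\varepsilon$ that act only in finitely many balls of radius $\delta$. For three-dimensional flows under a Lie rank condition, the least number of balls is $\delta^{-\Delta+o(1)}$, where $\Delta+1$ is the supremum of the dimensions of the ergodic measures. The least worst-case time is $(\tau+o(1))\log(1/\varepsilon)$, where $\tau$ is given by Lyapunov exponents. In every dimension we obtain two-sided bounds, which coincide for conformal sets. We also show that a rank condition on periodic orbits alone suffices for analytic systems, but not for smooth ones.

## 1 Introduction

Ott, Grebogi and Yorke [15] showed that the instability of a chaotic system makes it responsive to very small changes of a parameter. One use of this observation is to stabilize periodic orbits. Another is targeting, that is, bringing a trajectory to a prescribed state. Shinbrot, Ott, Grebogi and Yorke [19] argued, with numerical support, that targeting takes only logarithmic time, and the method was carried to higher dimensions in [12].

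Consider the system
$$\Sigma:\quad \dot x=f(x,u),\qquad x\in \mathbb R^n,\quad u\in\mathbb R^m,$$
where $f$ is smooth, and let $\Lambda$ be a chaotic set of $\dot x=f(x,0)$. The main theorem of Yang [21, Theorem 4.3] assumes a Lie rank condition at one point of each periodic orbit. It asserts that any two points near $\Lambda$ can then be joined by a control of size less than $\varepsilon$ that vanishes outside finitely many balls of radius $\delta$ centered at periodic points. It gives no estimate of the number of balls or of the time. This leads to our question.

*Where must the control be allowed to act, how many balls are needed, and how long does targeting take?*

The closest qualitative result is due to Colonius and Kliemann [7, Corollary 4.7.2 and Proposition 4.5.19]; see also [6, Section 3]. They place a maximal chain transitive set in the interior of a control set when rank conditions hold along all its orbits. Colonius and Du [5] and Kawan [11] obtain controllability on open subsets of hyperbolic sets of control systems. In these works the control may act everywhere.

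Sets that meet every orbit have been studied for shifts. The least size of an unavoidable set of words of a given length is known exactly [14, 4], and Hare and Sidorov [9] construct sets of small measure that meet all orbits of a subshift. When expansion and contraction rates vary, a ball no longer corresponds to words of a fixed length, and these results do not give the number of balls. As for time, Saussol, Troubetzkoy and Vaienti [17] bound the return time of a typical small ball by Lyapunov exponents, and Richeson and Wiseman [16] estimate the lengths of $\varepsilon$-chains.

We prove the following.

1. Yang's theorem is false for smooth systems, even strongly accessible ones (Proposition 3.2). It becomes true if periodic orbits are replaced by minimal sets (Theorem 3.1). For analytic systems and locally maximal $\Lambda$, periodic orbits do suffice, and an open set can serve as the control region if and only if it meets every orbit of $\Lambda$ (Theorem 3.2).

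2. For $n=3$, and for conformal sets in any dimension, the least number of balls is
$$\delta^{-\Delta+o(1)},\qquad \Delta=\sup_{\mu\ \mathrm{ergodic}} h(\mu)\Big(\frac1{\lambda_u(\mu)}+\frac1{\lambda_s(\mu)}\Big).$$
Here $h$ is the entropy and $\lambda_u,-\lambda_s$ are the nonzero Lyapunov exponents. This number can be smaller, by a power of $\delta$, than the number of balls needed to cover a cross-section of $\Lambda$.

3. In the same cases the least worst-case time is
$$\Big(\frac1{\inf\lambda_u}+\frac1{\inf\lambda_s}+o(1)\Big)\log\frac1\varepsilon .$$
To leading order, confining the control to the balls costs no time.

Theorem 4.1 states the last two results, together with bounds for arbitrary chaotic sets. We work with $\Sigma$ itself rather than with its control affine approximation.

## 2 Preliminaries: the rank condition and chaotic sets

Put $f_0=f(\cdot,0)$ and $f_i=\partial f/\partial u_i(\cdot,0)$. Let $\phi_t$ be the flow of $f_0$, and let $\Lambda$ be a nonempty compact invariant set. We use the flow only near $\Lambda$. Define
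$$S(x)=\operatorname{span}\{\operatorname{ad}_{f_0}^kf_i(x):k\ge0,\ 1\le i\le m\},\qquad G=\{x: S(x)+\mathbb Rf_0(x)=\mathbb R^n\}.$$
The set $G$ is open and contains all points satisfying the condition $\dim S(x)=n$ of [21].

A *minimal set* is a nonempty compact invariant set containing no smaller one. Every $\omega$-limit set in $\Lambda$ contains a minimal set. Hence an open set meets every minimal subset of $\Lambda$ if and only if it meets every orbit of $\Lambda$, and it then meets every forward orbit. Our rank condition is

**(R)** Every minimal subset of $\Lambda$ meets $G$.

**Definition 2.1.** Let $O\subset\mathbb R^n$ be open. A trajectory of $\Sigma$ is *$(\varepsilon,O)$-admissible* if its control is piecewise constant, satisfies $|u|<\varepsilon$, and vanishes whenever the state is outside some compact subset of $O$. The set $\Lambda$ is *$O$-targetable* if for every $\varepsilon>0$ it has a neighborhood in which any point can be joined to any other by such a trajectory.

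The set $\Lambda$ is *chain transitive* if for all $x,y\in\Lambda$ and $\eta,T>0$ there are points $x=x_0,\dots,x_k=y$ in $\Lambda$ and times $t_j\ge T$ with $|\phi_{t_j}x_j-x_{j+1}|<\eta$.

**Definition 2.2.** The set $\Lambda$ is a *chaotic set* if it is transitive, locally maximal and hyperbolic, with splitting $E^s\oplus\mathbb Rf_0\oplus E^u$, and if it contains no equilibrium and is not a single periodic orbit.

Thus a chaotic set is a nontrivial basic set, and it is chain transitive. Local maximality means that $\Lambda$ contains every full orbit staying in some fixed neighborhood of it. This holds for attractors and horseshoes, but it is not part of the definition in [21].

In the rest of this section $\Lambda$ is a chaotic set, and $\mathcal M$ is the compact convex set of its invariant probability measures. A set is *$(t,\rho)$-separated* if the orbits of any two of its points are more than $\rho$ apart at some time in $[0,t]$. We use the following standard facts; see [2, 3, 8] unless another source is given.

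**(F1) Local product structure.** For each small $\rho_1>0$ there is $\rho>0$ with the following property. If the orbits of $x,y\in\Lambda$ are $\rho$-close on a time interval containing $0$, then there are $z\in\Lambda$ and $|\sigma|\le\rho_1$ such that
$$\phi_tz\in W^u_{\rho_1}(\phi_{t+\sigma}x)\cap W^s_{\rho_1}(\phi_ty)$$
throughout that interval. Here $W^u_{\rho_1}$ and $W^s_{\rho_1}$ are the local strong unstable and stable manifolds.

**(F2) Specification.** For each $\rho>0$ there is $T_\rho$ with two properties.

- For $x,y\in\Lambda$ there are $z\in\Lambda$ and $s\in[0,T_\rho]$ with $|\phi_tz-\phi_tx|\le\rho$ for $t\le0$ and $|\phi_{t+s}z-\phi_ty|\le\rho$ for $t\ge0$.
- For $x\in\Lambda$ and $T>0$ there is a periodic point $p\in\Lambda$ with a period in $[T,T+T_\rho]$ and $|\phi_tp-\phi_tx|\le\rho$ on $[0,T]$.

**(F3)** Periodic points are dense in $\Lambda$, and measures on periodic orbits are dense in $\mathcal M$ [20]. The entropy $h$ is upper semicontinuous on $\mathcal M$.

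**(F4) Variational principle.** If $\psi$ is continuous and $h(\mu)<\int\psi\,d\mu$ for all $\mu\in\mathcal M$, then $-\psi$ has negative pressure. So for each $\rho>0$ the sums $\sum_{x\in F}\exp(-\int_0^t\psi(\phi_sx)ds)$ are bounded, uniformly over $t\ge0$ and $(t,\rho)$-separated sets $F\subset\Lambda$.

**(F5) Katok's entropy formula** [10]. Let $\mu$ be ergodic and $\eta>0$. If $\rho$ is small, then for all large $T$ every set of measure at least $1/2$ contains a $(T,\rho)$-separated set of at least $e^{(h(\mu)-\eta)T}$ points.

Let $\mathfrak m(A)$ denote the least singular value of a linear map $A$. On $\Lambda$ define
$$\alpha_\ell^+=\tfrac1\ell\log\|D\phi_\ell\|,\qquad \alpha_\ell^-=\tfrac1\ell\log\mathfrak m(D\phi_\ell|E^u),$$
$$\beta_\ell^+=\tfrac1\ell\log\|D\phi_{-\ell}\|,\qquad \beta_\ell^-=\tfrac1\ell\log\mathfrak m(D\phi_{-\ell}|E^s).$$
We always take $\ell$ to be a power of $2$, so large that these four continuous functions are positive. By sub- and supermultiplicativity, for $\mu\in\mathcal M$ we have, as $\ell\to\infty$,
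$$\int\alpha_\ell^+d\mu\downarrow\lambda_u^+(\mu),\quad \int\alpha_\ell^-d\mu\uparrow\lambda_u^-(\mu),\quad \int\beta_\ell^+d\mu\downarrow\lambda_s^+(\mu),\quad \int\beta_\ell^-d\mu\uparrow\lambda_s^-(\mu).$$
For ergodic $\mu$ these limits are the largest and smallest absolute values of the Lyapunov exponents in $E^u$ and in $E^s$. Taking suprema and infima over ergodic measures, put
$$\Delta^\pm=\sup_\mu h(\mu)\Big(\frac1{\lambda_u^\mp(\mu)}+\frac1{\lambda_s^\mp(\mu)}\Big),\qquad \tau^\pm=\frac1{\inf\lambda_u^\mp}+\frac1{\inf\lambda_s^\mp}.$$

**Definition 2.3.** A chaotic set is *conformal* if $\lambda_u^+=\lambda_u^-$ and $\lambda_s^+=\lambda_s^-$ for every ergodic measure. We then write $\Delta=\Delta^\pm$ and $\tau=\tau^\pm$.

This property is often called average conformality. It is automatic for $n=3$. In that case Young's formula [22], in its version for flows [1], gives $\Delta=\sup_\mu\dim_H\mu-1$.

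The next lemma compares balls with orbit tubes, in the manner of [17].

**Lemma 2.1.** Given $\ell$ and $\eta>0$, there is $C\ge1$ such that the following hold for all small $\rho>0$.

(a) Let $x\in\Lambda$, and let $y(t)$ be a trajectory of $\Sigma$ with measurable control, $|u|\le\varepsilon$ and $|y(0)-x|\le\varepsilon$. Then for $t\geq0$,
$$|y(t)-\phi_tx|\le C\varepsilon\exp\int_0^t(\alpha_\ell^+(\phi_sx)+\eta)\,ds$$
as long as the right side is less than $\rho$. The same holds in backward time with $\beta_\ell^+$.

(b) If the orbits of $x,y\in\Lambda$ are $\rho$-close on $[-t_-,t_+]$, where $t_\pm\ge0$, then for some $|\sigma|\le1$,
$$|y-\phi_\sigma x|\le Ce^{-\int_0^{t_+}(\alpha_\ell^-(\phi_sy)-\eta)ds}+Ce^{-\int_{-t_-}^0(\beta_\ell^-(\phi_sy)-\eta)ds}.$$

*Proof.* Suppose that $F$ is $k$-Lipschitz on $[0,t]$ and that $F(s+\ell)-F(s)\le\ell a(s)$ for $0\le s\le t-\ell$. Integrating in $s$ gives
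$$F(t)-F(0)\le\int_0^ta(s)\,ds+\ell(k+\sup|a|).\tag{1}$$
For $t<\ell$ this inequality is immediate.

(a) Put $r(s)=|y(s)-\phi_sx|$ and $a(s)=\alpha_\ell^+(\phi_sx)+\eta$. While $r\le\rho$, the mean value theorem and Gronwall's inequality give
$$r(s+\ell)\le e^{\ell a(s)}r(s)+C_1\varepsilon .$$
Choose $C_2>0$ with $C_2(e^{\ell\eta}-1)\ge C_1$. Then $F=\log(r+C_2\varepsilon)$ satisfies $F(s+\ell)-F(s)\le\ell a(s)$. It is uniformly Lipschitz because $|\dot r|=O(r+\varepsilon)$. So (1) gives the estimate while $r\le\rho$. In particular $r$ cannot reach $\rho$ before the right side of the estimate does.

(b) Take $z$ and $\sigma$ from (F1). Let $r(s)\le\rho_1$ be the distance from $\phi_sz$ to $\phi_{s+\sigma}x$ along the unstable manifold. Unless $r$ vanishes identically, $\log r$ is uniformly Lipschitz. For small $\rho_1$, the tangent spaces of this local manifold are uniformly close to $E^u(\phi_sy)$. Hence
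$$r(s+\ell)\ge e^{\ell(\alpha_\ell^-(\phi_sy)-\eta)}r(s),\qquad 0\le s\le t_+-\ell .$$
Applying (1) to $-\log r$ bounds $|z-\phi_\sigma x|$ by the first term. Reversing time bounds $|z-y|$ by the second. □

## 3 Targetability in a neighborhood of an invariant set by localized controls

We begin with a uniform local statement, which does not need hyperbolicity.

**Proposition 3.1.** Let $\Lambda$ be compact and invariant, let $O$ be open, and suppose that $O\cap G$ meets every minimal subset of $\Lambda$. Then there are $T_*,c,\varepsilon_0>0$ and a neighborhood $V$ of $\Lambda$ with the following property. If $\varepsilon\le\varepsilon_0$, $x\in V$ and $|y-\phi_{T_*}x|\le c\varepsilon$, then an $(\varepsilon,O)$-admissible trajectory joins $x$ to $y$ in time at most $T_*+1$.

*Proof.* The open sets $\phi_{-t}(O\cap G)$, $t>0$, cover $\Lambda$. So there is $T_*$ such that each $x_0\in\Lambda$ has a time $t_0\in(0,T_*-2]$ with $\phi_{t_0}x_0\in O\cap G$.

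Fix $x_0$. Choose a closed ball $B\subset O$ and an interval $J=[t_0,t_1]$, with $t_0<t_1<t_0+1$, such that $\phi_sx_0\in\operatorname{int}B$ for $s\in J$. Put
$$w_i(s)=D\phi_{T_*-s}(\phi_sx_0)f_i(\phi_sx_0).$$
The isomorphism $D\phi_{T_*-t_0}(\phi_{t_0}x_0)$ sends $\operatorname{ad}_{f_0}^kf_i$ to $w_i^{(k)}(t_0)$, and sends $f_0$ to $f_0(\phi_{T_*}x_0)$. Since $\phi_{t_0}x_0\in G$, the vector $f_0(\phi_{T_*}x_0)$ and the integrals of the $w_i$ over subintervals of $J$ span $\mathbb R^n$.

These integrals are the first variations of the endpoint under step controls. For step functions $v^1,\dots,v^l$ supported in $J$, let $E(x,\sigma,a)$ be the state reached from $x$ at time $T_*+\sigma$ with control $\sum a_jv^j$. We can choose the $v^j$ so that the derivative of $E$ in $(\sigma,a)$ is surjective at $(x_0,0,0)$.

By the implicit function theorem, for $x$ near $x_0$ and small $\xi$, the equation $E(x,\sigma,a)=\phi_{T_*}x+\xi$ has a solution with $|(\sigma,a)|\le C|\xi|$. After shrinking these neighborhoods, $|\sigma|<1$ and the trajectory lies in $B$ during $J$. Finitely many of the neighborhoods cover $\Lambda$, which gives uniform constants. □

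The first half of the next theorem is a localized form of the chain argument of Colonius and Kliemann [7].

**Theorem 3.1.** Let $\Lambda$ be compact, invariant and chain transitive, and let $O$ be open.

(a) If $O\cap G$ meets every minimal subset of $\Lambda$, then $\Lambda$ is $O$-targetable. For small $\varepsilon$ one can use the $c'\varepsilon$-neighborhood of $\Lambda$, with $c'>0$ independent of $\varepsilon$.

(b) If $\Lambda$ is $O$-targetable, then $O$ meets every orbit of $\Lambda$.

*Proof.* (a) Let $A\ge1$ be a Lipschitz constant of $\phi_{T_*}$ near $\Lambda$, and put $c'=c/(2A)$. Let $q_1,q_2$ be within $c'\varepsilon$ of points $x_1,x_2\in\Lambda$. Proposition 3.1 joins $q_1$ to $\phi_{T_*}x_1$, and joins $\phi_{-T_*}x_2$ to $q_2$.

Connect $\phi_{T_*}x_1$ to $\phi_{-T_*}x_2$ by a chain in $\Lambda$ with times $t_j\ge T_*$ and jumps less than $c\varepsilon$. Each link is realized by flowing freely for time $t_j-T_*$ and then applying Proposition 3.1.

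(b) Suppose that $O$ misses a minimal set $K\subset\Lambda$. Every compact subset of $O$ has positive distance from $K$. So an admissible trajectory starting in $K$ is uncontrolled and stays in $K$. But every neighborhood of $\Lambda$ contains points outside $K$. □

The proof in [21] uses that neighborhoods of the periodic orbits cover $\Lambda$. This does not follow from the density of those orbits. The following example, built on the familiar obstruction from a square term, shows that Theorems 4.2 and 4.3 of [21] fail as stated.

**Proposition 3.2.** There is a $C^\infty$ control affine system on $\mathbb R^7$ with a chaotic set $\Lambda$ such that:

(i) $\dim S(p)=7$ at every periodic point $p\in\Lambda$;

(ii) the fields $\operatorname{ad}_{f_0}^kf_i$ and their brackets span $\mathbb R^7$ everywhere;

(iii) every neighborhood of $\Lambda$ contains points that cannot be reached from $\Lambda$ by any control with $|u|\le1$.

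*Proof.* Let $g$ be a smooth compactly supported field on $\mathbb R^3$ with a suspended horseshoe $\Lambda_0$, and let $k$ be its Lipschitz constant. Let $K\subset\Lambda_0$ be a minimal set that is not periodic, for example the suspension of a Sturmian subshift. Put $d(x)=\operatorname{dist}(x,K)$.

Take a smooth $\chi\ge0$ that vanishes exactly on $K$ and is constant near infinity. Its Hessian is bounded, so after scaling we have $\chi\le d^2$. With $\kappa=2k+2$ and $u=(v,w)\in\mathbb R^3\times\mathbb R$, consider
$$\dot x=g(x)+y,\qquad \dot y=-\kappa y+v,\qquad \dot z=-\kappa z+|y|^2+\chi(x)w .$$
For $u=0$, the subspace $y=z=0$ is invariant and contains all bounded full orbits. It is normally contracted at the rate $\kappa>k$. So $\Lambda=\Lambda_0\times\{0\}\times\{0\}$ is a chaotic set.

The space $S$ contains $\partial_{y_j}$, $\chi\partial_z$ and
$$[f_0,\partial_{y_j}]=-\partial_{x_j}+\kappa\partial_{y_j}-2y_j\partial_z .$$
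Periodic orbits miss $K$, so (i) holds. The identity $[\partial_{y_j},[f_0,\partial_{y_j}]]=-2\partial_z$ gives (ii).

Since $K$ is invariant under $g$, along any trajectory we have $|\dot d|\le kd+|y|$ almost everywhere. For $H=z+d^2$ and $|w|\le1$ it follows that
$$\dot H\ge-\kappa z+|y|^2-d^2-2d(kd+|y|)=-\kappa H+(|y|-d)^2 .$$
Hence no trajectory leaves the set $\{H\ge0\}$, which contains $\Lambda$. The points $(x,0,z)$ with $x\in K$ and $z<0$ lie outside this set. □

For analytic systems, periodic orbits do detect every failure of the rank condition.

**Proposition 3.3.** Let $f_0$ be real analytic, and let $K$ be a hyperbolic minimal set that is not an equilibrium. Every neighborhood of $K$ contains a periodic orbit $\gamma$ such that each real analytic function on $\mathbb R^n$ vanishing on $K$ also vanishes on $\gamma$.

*Proof.* We find a smallest analytic manifold containing $K$ and close an orbit inside it.

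For $x\in K$, let $I_x$ be the set of analytic germs at $x$ that vanish on $K$ near $x$. Put $r(x)=\dim\{dg(x):g\in I_x\}$. This function is invariant and lower semicontinuous. The set where it is smallest is therefore closed and invariant, so $r$ is constant by minimality.

Near $x\in K$, choose analytic coordinates $(y,z)\in\mathbb R^{n-r}\times\mathbb R^r$ with $z=0$ on $K$. Let $g\in I_x$, and put $\tilde g(y,z)=g(y,0)$. Then $\tilde g\in I_{x'}$ for all $x'\in K$ near $x$. Since $r(x')=r$, the differential $d\tilde g(x')$ is a combination of the $dz_j$. Thus every $\partial\tilde g/\partial y_i$ belongs to $I_x$. By induction all derivatives of $\tilde g$ vanish at $x$, so $\tilde g=0$.

Hence every element of $I_x$ vanishes on the germ of $\{z=0\}$. In particular this germ does not depend on the coordinates. The same coordinates serve at every point of $K$ in their domain.

Cover $K$ by finitely many such domains $V_j$, with manifolds $M_j=\{z=0\}$. Choose open sets $V_j'$, with compact closure in $V_j$, that still cover $K$. The points of $\overline{V_i'}\cap\overline{V_j'}$ at which the germs of $M_i$ and $M_j$ differ form a compact set disjoint from $K$. Removing these sets from $\bigcup_j(M_j\cap V_j')$ leaves an analytic submanifold $M\supset K$.

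Since $K$ is invariant, the derivatives of the $z_j$ along $f_0$ belong to $I_x$. So $f_0$ is tangent to $M$ near $K$. Shrink $M$ so that $f_0$ is tangent everywhere and every component meets $K$. By the identity theorem, every analytic function on $\mathbb R^n$ vanishing on $K$ vanishes on $M$.

We check that $K$ is hyperbolic inside $M$ (compare [18]). The bundle $F=T_KM$ is continuous and invariant, and it contains $f_0$. The dimensions $k_s$ and $k_u$ of $F\cap E^s$ and $F\cap E^u$ are invariant and upper semicontinuous, hence constant.

Let $W$ be a complement of $(F_x\cap E^s)\oplus\mathbb Rf_0$ in $F_x$. It meets $E^s\oplus\mathbb Rf_0$ trivially. So every limit of $D\phi_tW$ as $t\to+\infty$ lies in a fiber of $F\cap E^u$. Thus $k_u\ge\dim F-k_s-1$, and
$$F=(F\cap E^s)\oplus\mathbb Rf_0\oplus(F\cap E^u).$$
Every point of $K$ is recurrent. The Anosov closing lemma [8], applied in $M$, now gives periodic orbits in $M$ arbitrarily close to $K$. □

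**Theorem 3.2.** Let $f$ be real analytic and let $\Lambda$ be a chaotic set. Suppose that each periodic orbit of $\Lambda$ meets $G$. Then $\Lambda\subset G$. Moreover, for an open set $O$, the set $\Lambda$ is $O$-targetable if and only if $O$ meets every orbit of $\Lambda$.

*Proof.* For $x\in\Lambda$, analyticity shows that $S(x)$ is the span of the vectors $D\phi_{-s}f_i(\phi_sx)$, $s\in\mathbb R$, $1\le i\le m$. So $\Lambda\setminus G$ is compact and invariant. Suppose that it is nonempty, and take a minimal subset $K$.

The complement of $G$ is the common zero set of the determinants formed from $n$ of the fields $f_0$ and $\operatorname{ad}_{f_0}^kf_i$. By Proposition 3.3 it contains periodic orbits arbitrarily close to $K$. These lie in $\Lambda$ by local maximality, contrary to the hypothesis. Hence $\Lambda\subset G$, and Theorem 3.1 gives the rest. □

## 4 Targetability of chaotic sets with the fewest balls and in the least time

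Throughout this section $\Lambda$ is a chaotic set. Let $N(\delta)$ be the least number of open balls of radius $\delta$ whose union $O$ makes $\Lambda$ $O$-targetable. Let $N_0(\delta)$ be the least number of such balls whose union meets every orbit of $\Lambda$.

**Proposition 4.1.** Under (R) there is $C$ such that $N_0(\delta)\le N(\delta)\le N_0(\delta/C)$ for all small $\delta$. The upper bound is achieved by balls that lie in $G$ and are centered at periodic points.

*Proof.* The first inequality is Theorem 3.1(b).

By (R) and compactness there are $T_0,r>0$ such that each $x\in\Lambda$ has a time $t\in[0,T_0]$ with $B(\phi_tx,r)\subset G$. Take $N_0(\delta/C)$ balls of radius $\delta/C$ meeting every orbit. After doubling the radius, we may assume that their centers lie in $\Lambda$.

Move each ball by the flow for the time attached to its center $x$. The images still meet every orbit. For large $C$, each image lies in $B(\phi_tx,\delta/2)$, and hence in $B(p,\delta)$ for a periodic point $p$ within $\delta/2$ of $\phi_tx$. This last ball lies in $G$ when $2\delta<r$. Now apply Theorem 3.1(a). □

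To bound $N_0$ from above, we find on every orbit a point of a special kind and cover only those points. Let $\alpha,\beta$ be positive continuous functions on $\Lambda$, and put
$$\psi_\theta=\theta^2\alpha+(1-\theta)^2\beta,\qquad 0\le\theta\le1 .$$
Given $L\ge1$ and $y\in\Lambda$, let $t_\pm=t_\pm(y)$ be the least positive integers with
$$\int_0^{t_+}\alpha(\phi_sy)\,ds\ge L,\qquad \int_{-t_-}^0\beta(\phi_sy)\,ds\ge L.\tag{2}$$
Given also $\eta>0$, call $y$ *$\theta$-balanced* if
$$\int_0^{t_+}\psi_\theta(\phi_sy)\,ds\le(\theta+\eta)L,\qquad \int_{-t_-}^0\psi_\theta(\phi_sy)\,ds\le(1-\theta+\eta)L.\tag{3}$$

**Lemma 4.1.** Given $\alpha,\beta,\eta$, there are a finite set $\Theta\subset[0,1]$ and a constant $C$ with the following property. For all large $L$ and every $x\in\Lambda$, some point $\phi_{t_0}x$ with $0<t_0\le CL$ is $\theta$-balanced for some $\theta\in\Theta$.

*Proof.* Choose $C_0$, independent of $L$ and $y$, such that the integrals in (2) are at most $L+C_0$, and the integrals of $\alpha+\beta$ over the same two intervals are at most $C_0L$. Put
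$$Y(t)=\int_0^t\beta(\phi_sx)\,ds,\qquad Q(t)=\int_0^t(\alpha+\beta)(\phi_sx)\,ds,\qquad \kappa=\frac{\eta}{3C_0^2L}.$$
We touch the curve $(Q,Y)$ from above by a parabola, as in proofs of the maximum principle. Since $|Y|\le|Q|$ and $|Q|\to\infty$ as $|t|\to\infty$, the function $Y-\kappa Q^2$ attains its maximum over $\mathbb R$ at some $t_0$. Put $y=\phi_{t_0}x$. The derivative vanishes at $t_0$, so
$$\theta:=2\kappa Q(t_0)=\frac{\beta(y)}{\alpha(y)+\beta(y)}\in(0,1).$$
In particular $0<Q(t_0)<1/(2\kappa)$, which gives $0<t_0\le CL$.

Put $\omega=(1-\theta)\beta-\theta\alpha$. For every real $t$, maximality gives
$$\int_{t_0}^t\omega(\phi_sx)\,ds=Y(t)-Y(t_0)-\theta\,(Q(t)-Q(t_0))\le\kappa\,(Q(t)-Q(t_0))^2 .$$
Taking $t=t_0+t_+(y)$ and $t=t_0-t_-(y)$, we obtain
$$\int_0^{t_+}\omega(\phi_sy)\,ds\le\frac{\eta L}3,\qquad -\int_{-t_-}^0\omega(\phi_sy)\,ds\le\frac{\eta L}3 .$$
Now use the two identities
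$$\psi_\theta=\theta\alpha+(1-\theta)\omega=(1-\theta)\beta-\theta\omega .$$
They bound the integrals in (3) by $\theta L+C_0+\eta L/3$ and $(1-\theta)L+C_0+\eta L/3$, respectively.

Changing $\theta$ by $\xi$ changes those integrals by at most $2C_0L|\xi|$, and changes $\theta L$ by $L|\xi|$. So we may round $\theta$ to a fixed grid $\Theta$ of mesh $\eta/(6C_0+3)$. Then (3) holds once $\eta L\ge3C_0$. □

**Proposition 4.2.** $\displaystyle\limsup_{\delta\to0}\frac{\log N_0(\delta)}{\log(1/\delta)}\le\Delta^+$.

*Proof.* Fix $b>\Delta^+$. The Cauchy–Schwarz inequality gives
$$\Big(\frac1{\lambda_u^-}+\frac1{\lambda_s^-}\Big)^{-1}\le\theta^2\lambda_u^-+(1-\theta)^2\lambda_s^- .$$
Hence $h\le\Delta^+(\theta^2\lambda_u^-+(1-\theta)^2\lambda_s^-)$ for ergodic measures, and by ergodic decomposition on all of $\mathcal M$.

The functions
$$(\mu,\theta)\mapsto h(\mu)-b\int\big(\theta^2\alpha_\ell^-+(1-\theta)^2\beta_\ell^-\big)\,d\mu$$
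are upper semicontinuous on the compact set $\mathcal M\times[0,1]$. As $\ell\to\infty$ they decrease to a limit that is negative at every point. So one of them has a negative maximum. For that $\ell$ and a small $\eta'>0$, the functions $\alpha=\alpha_\ell^--\eta'$ and $\beta=\beta_\ell^--\eta'$ are positive and satisfy
$$h(\mu)<b\int\psi_\theta\,d\mu\qquad\text{for all }\mu\in\mathcal M,\ \theta\in[0,1].$$

Take $\rho$ from Lemma 2.1 for $\ell$ and $\eta'$. By (F4), a $(t,\rho/2)$-separated subset of
$$\Big\{y\in\Lambda:\int_0^t\psi_\theta(\phi_sy)\,ds\le X\Big\}$$
has at most $C_\theta e^{bX}$ points, with $C_\theta$ independent of $t$ and $X$. Using a maximal separated subset, we divide this set into at most $C_\theta e^{bX}$ classes, within each of which all orbits are $\rho$-close on $[0,t]$. Applying this to $\phi_{-t}y$ gives the same statement for the interval $[-t,0]$.

Fix $\eta>0$, and take $\Theta$ from Lemma 4.1. Sort the balanced points by $\theta\in\Theta$, by the integers $t_\pm=O(L)$, and by their forward and backward classes. By (3), the number of resulting groups is at most
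$$CL^2e^{b(\theta+\eta)L}e^{b(1-\theta+\eta)L}=CL^2e^{b(1+2\eta)L}.$$

Choose a point $x$ in each nonempty group. For any $y$ in that group, Lemma 2.1(b) and (2) give $|y-\phi_\sigma x|=O(e^{-L})$ for some $|\sigma|\le1$. So the orbit of $y$ meets $B(x,C'e^{-L})$, with $C'$ independent of $L$. By Lemma 4.1 these balls meet every orbit, and therefore
$$N_0(C'e^{-L})\le CL^2e^{b(1+2\eta)L}.$$
Let $L\to\infty$, then $\eta\to0$ and $b\to\Delta^+$. □

The lower bound adapts the classical count of cyclic words used for unavoidable sets [4].

**Proposition 4.3.** $\displaystyle\liminf_{\delta\to0}\frac{\log N_0(\delta)}{\log(1/\delta)}\ge\Delta^-$.

*Proof.* Fix an ergodic $\mu$ and $\eta>0$. Put
$$a=\lambda_u^+(\mu)+3\eta,\qquad b=\lambda_s^+(\mu)+3\eta .$$
Choose $\ell$ with $\int\alpha_\ell^+d\mu<a-2\eta$ and $\int\beta_\ell^+d\mu<b-2\eta$. Take $\rho$ so small that Lemma 2.1 applies, that (F5) applies at the scale $4\rho$, and that $\alpha_\ell^+,\beta_\ell^+$ vary by at most $\eta$ over distance $\rho$.

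By Birkhoff's theorem, for large $T$ there is a set of measure at least $1/2$ on which
$$\Big|\int_0^t\alpha_\ell^+(\phi_sx)\,ds-t\int\alpha_\ell^+d\mu\Big|\le\eta T\qquad(0\le t\le T),$$
and likewise for $\beta_\ell^+$. Choose in it a $(T,4\rho)$-separated family of at least $e^{(h(\mu)-\eta)T}$ points $x_i$. By (F2) there are periodic points $p_i$, with periods $P_i\in[T,T+T_\rho]$, that follow the $x_i$ within $\rho$ on $[0,T]$. The $p_i$ are $(T,2\rho)$-separated.

Modulo $P_i$, an interval $J$ of length at most $T$ consists of at most two subintervals of $[0,T]$ and a remainder of length at most $T_\rho$. So for large $T$,
$$\int_J(\alpha_\ell^+(\phi_sp_i)+\eta)\,ds\le a|J|+5\eta T,\qquad \int_J(\beta_\ell^+(\phi_sp_i)+\eta)\,ds\le b|J|+5\eta T.\tag{4}$$

Put $t_+=\frac{b}{a+b}(T+T_\rho)$ and $t_-=\frac{a}{a+b}(T+T_\rho)$. Both are at most $T$ when $T$ is large, and $at_+=bt_-$. With $C$ from Lemma 2.1, define $T=T(\delta)$ by
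$$2C\delta\,e^{at_++5\eta T}=\rho/2 .$$
By (4) and Lemma 2.1(a), the orbit of any point within $2\delta$ of a point $\phi_sp_i$ follows the orbit of $\phi_sp_i$ within $\rho$ on $[-t_-,t_+]$.

Take $N_0(\delta)$ balls meeting every orbit. For each $i$, choose one of these balls and a time $s_i\in[0,P_i)$ at which $\phi_{s_i}p_i$ lies in it. Let $\xi=\rho/(3\max_\Lambda|f_0|)$. Suppose that $i$ and $j$ have the same ball, and that $|s_i-s_j|\le\xi$ and $|P_i-P_j|\le\xi$.

Since $t_++t_-\ge P_i$, every $t\in[0,T]$ can be written as $t=s_i+t'+kP_i$, with $t'\in[-t_-,t_+]$ and an integer $|k|\le2$. Then $\phi_tp_i=\phi_{s_i+t'}p_i$ is within $\rho$ of $\phi_{s_j+t'}p_j$. The latter point is within $\rho$ of $\phi_tp_j$, because $t-kP_j$ differs from $s_j+t'$ by at most $3\xi$. Separation forces $i=j$.

Thus each ball is chosen by $O(T)$ indices, and $e^{(h(\mu)-\eta)T}\le O(T)\,N_0(\delta)$. By the definition of $T$,
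$$\liminf_{\delta\to0}\frac{\log N_0(\delta)}{\log(1/\delta)}\ge\frac{h(\mu)-\eta}{(1/a+1/b)^{-1}+5\eta}.$$
Let $\eta\to0$ and take the supremum over $\mu$. □

We turn to the time.

**Proposition 4.4.** (a) Let $O$ be open, and suppose that $O\cap G$ meets every orbit of $\Lambda$. As $\varepsilon\to0$, any two points of the $c'\varepsilon$-neighborhood of $\Lambda$ can be joined by an $(\varepsilon,O)$-admissible trajectory in time at most $(\tau^++o(1))\log(1/\varepsilon)$, uniformly in the two points.

(b) For each $\tau'<\tau^-$ there are $q_1,q_2\in\Lambda$ such that, for small $\varepsilon$, every trajectory from $q_1$ to $q_2$ with measurable control $|u|\le\varepsilon$ takes time at least $\tau'\log(1/\varepsilon)$.

*Proof.* (a) Fix $0<a<\inf\lambda_u^-$ and $0<b<\inf\lambda_s^-$. The compactness argument in Proposition 4.2 gives $\ell$ and $\eta>0$ with
$$\int(\alpha_\ell^--\eta)\,d\mu>a,\qquad \int(\beta_\ell^--\eta)\,d\mu>b\qquad(\mu\in\mathcal M).$$
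The averages over all sufficiently long orbit segments satisfy the same inequalities, since limits of empirical measures are invariant.

Take $\rho$ and $C$ from Lemma 2.1. Take $T_*$, $c$, $A$ and $c'=c/(2A)$ as in Theorem 3.1. Define $t_\pm$ by
$$2Ce^{-at_+}=2Ce^{-bt_-}=c'\varepsilon .$$
Let $q_1,q_2$ be within $c'\varepsilon$ of $x_1,x_2\in\Lambda$, and put $x=\phi_{T_*}x_1$ and $y=\phi_{-T_*}x_2$.

Apply (F2) to $\phi_{t_+}x$ and $\phi_{-t_-}y$. We get $z\in\Lambda$ and $z'=\phi_{t_++s+t_-}z$, with $0\le s\le T_\rho$, such that $z$ follows $x$ within $\rho$ on $(-\infty,t_+]$, and $z'$ follows $y$ within $\rho$ on $[-t_-,\infty)$. Lemma 2.1(b) gives $|\sigma|,|\sigma'|\le1$ with
$$|x-\phi_\sigma z|\le c'\varepsilon,\qquad |y-\phi_{\sigma'}z'|\le c'\varepsilon .$$
Consequently $|\phi_\sigma z-\phi_{T_*}q_1|\le c\varepsilon$ and $|q_2-\phi_{T_*}\phi_{\sigma'}z'|\le c\varepsilon$.

Use Proposition 3.1 to go from $q_1$ to $\phi_\sigma z$, flow freely to $\phi_{\sigma'}z'$, and use Proposition 3.1 again to reach $q_2$. The total time is
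$$t_++t_-+O(1)=(1/a+1/b)\log(1/\varepsilon)+O(1).$$
Let $a$ and $b$ tend to the two infima.

(b) Choose $a>\inf\lambda_u^+$ and $b>\inf\lambda_s^+$ with $1/a+1/b>\tau'$. For suitable $\ell$ and $\eta>0$, the conditions
$$\int(\alpha_\ell^++\eta)\,d\mu<a,\qquad \int(\beta_\ell^++\eta)\,d\mu<b$$
define two nonempty open subsets of $\mathcal M$. The convex set $\mathcal M$ has more than one point, so it has no isolated point. By (F3), each of the two subsets contains infinitely many periodic measures. Choose distinct periodic orbits $\gamma_1$ and $\gamma_2$ whose measures lie in the first and second subset respectively, and choose $q_j\in\gamma_j$.

Let $r=\frac13\operatorname{dist}(\gamma_1,\gamma_2)$. By Lemma 2.1(a), a trajectory starting at $q_1$ stays within $r$ of $\gamma_1$ for the first $a^{-1}\log(1/\varepsilon)-O(1)$ units of time. A trajectory ending at $q_2$ is within $r$ of $\gamma_2$ for the last $b^{-1}\log(1/\varepsilon)-O(1)$ units. These two intervals cannot overlap, which proves (b). □

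Theorem 3.2 and Propositions 4.1–4.4 together give the main result.

**Theorem 4.1.** Let $\Lambda$ be a chaotic set of $\Sigma$. Assume either that (R) holds, or that $f$ is real analytic and each periodic orbit of $\Lambda$ meets $G$.

(a) The least number of control balls satisfies
$$\delta^{-\Delta^-+o(1)}\le N(\delta)\le\delta^{-\Delta^++o(1)}\qquad(\delta\to0).$$
The upper bound is achieved by a union $O_\delta$ of balls centered at periodic points.

(b) Fix a small $\delta$. There is $c'>0$ such that, as $\varepsilon\to0$, any two points within $c'\varepsilon$ of $\Lambda$ can be joined by an $(\varepsilon,O_\delta)$-admissible trajectory in time at most $(\tau^++o(1))\log(1/\varepsilon)$. The worst-case time is at least $(\tau^--o(1))\log(1/\varepsilon)$, even if the control may act everywhere.

(c) If $\Lambda$ is conformal, and in particular if $n=3$, both estimates are sharp:
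$$N(\delta)=\delta^{-\Delta+o(1)},\qquad \text{least worst-case time}=(\tau+o(1))\log(1/\varepsilon).$$

*Remarks.* 1. An obvious way to meet every orbit is to cover a cross-section. This can be wasteful by a power of $\delta$. Suspend a horseshoe with two affine branches whose derivatives are $\operatorname{diag}(3,1/9)$ and $\operatorname{diag}(9,1/3)$, up to sign. Its cross-section is a product of two Cantor sets of dimension $d$, where $3^{-d}+9^{-d}=1$. Covering it takes $\delta^{-2d+o(1)}$ balls, and
$$2d=2\log_3\frac{1+\sqrt5}2\approx0.876 .$$

The quantity $h(1/\lambda_u+1/\lambda_s)$ is the same for the flow and its return map. If the second branch has frequency $1/2+s$, then for the return map
$$\lambda_u=(\tfrac32+s)\log3,\qquad \lambda_s=(\tfrac32-s)\log3,\qquad h\le\log2-2s^2\le(1-\tfrac49s^2)\log2 .$$
So $h(1/\lambda_u+1/\lambda_s)\le\frac43\log_32$, with equality for the uniform Bernoulli measure. Hence $\Delta=\frac43\log_32\approx0.841$. The gap reflects the absence of an ergodic measure of full dimension, a phenomenon found by McCluskey and Manning [13].

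2. Either bound in (a) can be the true exponent when $\Delta^-<\Delta^+$. Add to a three-dimensional system the equation $\dot z=-\kappa z+w$, with a new control $w$. This preserves (R) and leaves $N_0$ unchanged. For large $\kappa$ it keeps $\Delta^+$ and lowers $\Delta^-$. For small $\kappa>0$ it keeps $\Delta^-$ and raises $\Delta^+$.

## 5 Conclusion

A region from which a chaotic set is targetable must meet every orbit of the set, and it is enough that it meets every orbit at a point where the rank condition holds. For analytic systems the rank condition can be checked on periodic orbits, while for smooth systems it cannot. For conformal chaotic sets, which include all chaotic sets in three dimensions, we have found the exponent of the least number of control balls and the leading term of the least targeting time, and a single arrangement of balls achieves both. For sets that are not conformal we have only the two-sided bounds of Theorem 4.1, and we do not determine the exact values.
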